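\documentclass{amsart}
\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2.5cm,2.35cm}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SET}{\mathsf{Set}}
\newcommand{\COMPHAUS}{\mathsf{CompHaus}}
\newcommand{\POSCH}{\mathsf{PosComp}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\CoAlg}{CoAlg}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\df}[1]{\emph{\textbf{#1}}}

\usepackage[hypertexnames=false]{hyperref}

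\title[Hilbert's thirteenth problem for monotone maps]{Hilbert's thirteenth
problem for monotone maps:\\ the algebraic theory of partially ordered compact
spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  By the theorem of Kolmogorov and Arnold, every finitary operation of the
  variety dual to compact Hausdorff spaces is a composite of binary ones. We
  show that, for partially ordered compact spaces, no bound on the arity
  suffices. For every $n\geq 3$ there is a smooth monotone map
  $[0,1]^n\to[0,1]$ which is not a finite superposition of monotone maps of
  fewer variables, continuous or not. This solves a problem posed by Hrube\v{s}
  in 2013. Approximation within $\varepsilon$ requires
  $\Theta(\log(1/\varepsilon))$ operations of arity $n-1$, and no bounded number
  of operations of arity $n-2$ is enough. We also prove that the hierarchy of
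  arities is strict for every finite-dimensional dualising object.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The dual of the category $\COMPHAUS$ of compact Hausdorff spaces is an
infinitary variety, whose operations are the continuous maps
$[0,1]^I\to[0,1]$. Four results describe this variety:
\begin{itemize}
\item the functor $\hom(-,[0,1])\colon\COMPHAUS^\op\to\SET$ is monadic
  \cite{Dus69};
\item every finitary operation is a composite of binary ones, which is the
  solution of Hilbert's thirteenth problem by Kolmogorov and Arnold
  \cite{Arn57,Kol57};
\item finitely many finitary operations and one operation of countable arity
  generate the whole theory \cite{Isb82};
\item finitely many equations axiomatise it \cite{MR17}.
\end{itemize}
Hofmann, Neves and Nora \cite{HNN18} began the corresponding study for the
category $\POSCH$ of Nachbin's partially ordered compact spaces, where the
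operations are the \emph{monotone} continuous maps $[0,1]^I\to[0,1]$. They
presented $\POSCH^\op$ as a quasivariety, using operations of arity at most two
and one infinitary operation which computes limits. It is now known that
$\POSCH^\op$ is a variety \cite{Abb19,AR20} with a finite equational
axiomatisation \cite{Abb21}, and that its metric analogue is a variety too
\cite{AH26}. Thus three of the four results above have an ordered counterpart.
This paper is about the remaining one: do the binary operations generate all
finitary operations, without the help of limits?

The same question arose in proof complexity, where continuity plays no role.
Hrube\v{s} \cite{Hru13} asked whether every non-decreasing real function of
several variables is a composite of non-decreasing functions of two variables
(see also \cite{FHL16}). The known results show how much such composites can do.
The inner functions in Kolmogorov's formula can be chosen monotone. Rosenbloom
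\cite{Ros97} computed all slice functions with linearly many binary monotone
gates. Hrube\v{s} and Pudl\'ak \cite{HP18} proved that, in circuits with $m$
Boolean inputs, monotone gates of arity $k$ can be replaced by binary ones at the
cost of a factor $O(m^{k-2})$. The classical negative result, due to Vitushkin
\cite{Vit54}, needs the functions being composed to be smooth, and does not
apply here. To our knowledge the problem has remained open, with or without
continuity.

We show that the answer is negative in every arity. For each $n\geq3$, there is
a monotone map $[0,1]^n\to[0,1]$ of class $C^\infty$ which is not a
superposition of monotone maps of fewer variables, even if these may be
discontinuous and take values in arbitrary chains (Theorem~\ref{thm:smooth}).
In the sense of Baire category, most monotone continuous maps have no such
representation on any open set (Theorem~\ref{thm:generic}). We then determine
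the cost of approximation (Theorem~\ref{thm:approx}). For instance, the number of
binary operations needed to approximate all ternary ones within $\varepsilon$
lies between $\log_2(1/\varepsilon)$ and $2\lceil\log_2(1/\varepsilon)\rceil$,
whereas for four variables no finite number suffices. Finally, we show that the
phenomenon does not depend on the choice of $[0,1]$: it occurs for every monadic
functor $\POSCH^\op\to\SET$ represented by a space of finite covering dimension
(Corollary~\ref{cor:monadic}).

The proofs are elementary. We remove one function at a time from a given
superposition by restricting its domain, as in the gate elimination method of
circuit complexity (see \cite{Juk12}). The restrictions are in the spirit of the
canonical Ramsey theorems of \cite{ER50,FG93}. The difficulty is that a
restriction which simplifies the innermost function will usually simplify the
represented function as well. We avoid this by using a variable which the
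innermost function does not see. Along this variable we store one hard instance
for each restriction that might be needed.

\section{Preliminaries}
\label{sec:preliminaries}

In this section we fix the notation and say precisely what a superposition is.
A \df{partially ordered compact space} is a compact space $X$ with a partial
order which is closed in $X\times X$. These spaces and the monotone continuous
maps form the category $\POSCH$. Products carry the componentwise order, and
``monotone'' always means order-preserving. We write $CX$ for the set of
morphisms $X\to[0,1]$. It is convex, and complete for the sup-metric. We will
often use Nachbin's extension theorem, mostly for finite subsets.

\begin{theorem}\label{thm:nachbin}
  Let $A$ be a closed subset of a partially ordered compact space $X$. Every
  monotone continuous map $A\to[0,1]$ extends to an element of $CX$.
\end{theorem}
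\begin{proof}
  See \cite[Theorem~6]{Nac65}.
\end{proof}

By the Yoneda Lemma, the natural transformations $C^n\to C$ correspond to the
morphisms $[0,1]^n\to[0,1]$. We call these morphisms the \df{operations} of
arity $n$. Our lower bounds hold for a more liberal notion than composition of
operations.

\begin{definition}
  Let $g,g_1,\dots,g_k$ be maps from a set $P$ into partially ordered sets. We
  say that $g$ is \df{controlled} by $g_1,\dots,g_k$ whenever, for all
  $x,y\in P$,
  \[
    \bigl(g_1(x)\le g_1(y)\ \&\ \dots\ \&\ g_k(x)\le g_k(y)\bigr)
    \implies g(x)\le g(y).
  \]
  A \df{$k$-ary circuit of size $s$} on $P\subseteq\R^n$ is a sequence
  $g_1,\dots,g_s$ of maps from $P$ into chains, where each $g_r$ is controlled
  by at most $k$ maps taken from the $n$ coordinate projections and
  $g_1,\dots,g_{r-1}$. The last map $g_s$ is then called a \df{$k$-ary
  superposition of size $s$}.
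\end{definition}

Thus $g$ is controlled by $g_1,\dots,g_k$ precisely if $g=h(g_1,\dots,g_k)$ for
a monotone map $h$ defined on the image of $(g_1,\dots,g_k)$. In particular,
every term built from monotone real functions of at most $k$ variables defines a
$k$-ary superposition. When counting the functions in a term, we count a repeated
subterm only once. Circuits can be restricted to subsets, and can be lengthened
by repeating the last map.

\begin{lemma}\label{lem:realise}
  Let $P\subseteq[0,1]^n$ be finite. Every $k$-ary superposition $P\to[0,1]$ of
  size $s$ is the restriction of a composite of $s$ operations of arity at most
  $k$.
\end{lemma}
\begin{proof}
  The images of $g_1,\dots,g_{s-1}$ are finite chains, so we may assume that
  they lie in $[0,1]$. Each $g_r$ is obtained from the maps controlling it by a
  monotone map on a finite subset of a cube. Extend this map by
  Theorem~\ref{thm:nachbin}.
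\end{proof}

We put $[n]=\{1,\dots,n\}$, and write $e_1,\dots,e_n$ for the unit vectors of
$\R^n$ and $\one$ for their sum. For $J\subseteq[n]$, the notation $x\le_J y$
means that $x_i\le y_i$ for all $i\in J$.

\begin{definition}
  A map $g$ from $P\subseteq\R^n$ into a partially ordered set is
  \df{$J$-monotone} whenever $x\le_Jy$ implies $g(x)\le g(y)$. It is \df{simple}
  whenever it is $\{i\}$-monotone for some $i\in[n]$. It \df{reflects} the index
  $i$ whenever $g(x)\le g(y)$ implies $x_i\le y_i$.
\end{definition}

\begin{remark}\label{rem:union}
  These properties pass to subsets of $P$. A $J$-monotone map is $J'$-monotone
  for every $J'\supseteq J$. If $g$ is controlled by $g_1,\dots,g_k$ and each
  $g_a$ is $J_a$-monotone, then $g$ is $(J_1\cup\dots\cup J_k)$-monotone.
\end{remark}

\section{Monotone maps on finite patterns}
\label{sec:patterns}

The aim of this section is to construct, for every $s$, a finite obstruction to
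superpositions of size $s$. From now on, $n\geq3$.

\begin{definition}
  A \df{pattern of height $t$} is a non-empty finite set $P\subseteq\R^n$, no
  two points of which agree in any coordinate, together with a monotone
  \df{level function} $F\colon P\to\{0,\dots,t\}$. A map $g$ from $P$ into a
  partially ordered set \df{separates} $P$ whenever
  \[
    F(x)>F(y)\implies g(x)\nleq g(y).
  \]
  Two patterns are \df{copies} of each other whenever some bijection between
  them preserves the order of each of the $n$ coordinates and changes the level
  function only by an additive constant.
\end{definition}

A subset of a pattern carries the restricted level function. A map which
separates a pattern therefore separates all its non-empty subsets. The notions of
Section~\ref{sec:preliminaries}, as well as separation, are invariant under
passing to a copy. To produce a copy of a pattern with $m$ points, we may replace
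the $m$ values of each coordinate by any $m$ real numbers in the same order.

\begin{example}\label{ex:base}
  Let $B$ consist of the origin $o$, of level $0$, and of the points
  $b_1,\dots,b_n$, of level $1$, where $b_i$ has $i$-th coordinate $1$ and all
  other coordinates $-i$. This is a pattern of height $1$. If $i\notin J$, then
  $b_i\le_Jo$. Hence no $J$-monotone map with $J\neq[n]$ separates $B$.
\end{example}

\begin{lemma}\label{lem:glue}
  Let $P_1,\dots,P_l$ be patterns of heights $t_1,\dots,t_l$ so that $y\nleq x$
  whenever $x\in P_a$, $y\in P_b$ and $a<b$. After a small perturbation which
  preserves all strict inequalities between coordinates, their union is a pattern
  of height $t_1+\dots+t_l$ made up of copies of $P_1,\dots,P_l$. If points from
  different $P_a$ are always incomparable, the height can be taken to be
  $\max_at_a$.
\end{lemma}
\begin{proof}
  In the first case add $t_1+\dots+t_{a-1}$ to the level function of $P_a$. In
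  the second case leave it unchanged. This gives a monotone function on the
  union. Now move the points slightly so that no two of them share a coordinate.
  As strict inequalities persist, no new relation $x\le y$ appears, and the
  function stays monotone.
\end{proof}

Any finite family of patterns can be made pairwise incomparable by translating
its members far apart in the direction $e_1-e_2$. We call the pattern obtained in
this way their \df{sum}. Its height is the maximum of their heights.

The next lemma is the key step of the paper. On a suitable copy of a prescribed
pattern, a given variable either has no influence on $g$ or can be recovered from
$g$.

\begin{lemma}\label{lem:dichotomy}
  Let $i\in J\subsetneq[n]$, and let $P$ and $P'$ be patterns of heights $t$ and
  $t'$. There is a pattern $Q$ of height $t+t'$ so that every $J$-monotone map
  $g$ from $Q$ into a partially ordered set
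  \begin{enumerate}
  \item is $(J\setminus\{i\})$-monotone on some copy of $P$ in $Q$, or
  \item reflects $i$ on some copy of $P'$ in $Q$.
  \end{enumerate}
  If $|J|\le n-2$, then $Q$ can be chosen of height $\max(t,t')$.
\end{lemma}
\begin{proof}
  Put $I=J\setminus\{i\}$ and $m=|P'|$. Let $D$ be the set of all pairs $(p,q)$
  of distinct points of $P$ with $p\le_Iq$, and put $R=m|D|+1$. Choose indices
  $j\notin J$ and $j'\notin\{i,j\}$. We may assume that $0<p_i<1$ for all
  $p\in P$.

  We build $Q$ from pieces of two kinds. Those of the first kind are the
  translates
  \[
    P^r=P+2re_i\qquad(1\le r\le R).
  \]
  We write $p^r$ for the point of $P^r$ corresponding to $p\in P$. Its $i$-th
  coordinate lies strictly between $2r$ and $2r+1$. There is one piece of the
  second kind for each $(p,q)\in D$ and each sequence $r_1<\dots<r_m$ in $[R]$.
  It is a copy of $P'$ whose points $u^1,\dots,u^m$, listed by increasing $i$-th
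  coordinate, satisfy
  \begin{equation}\label{eq:piece}
    p_a<u^c_a<q_a\quad(a\in I)
    \qquad\text{and}\qquad
    2r_c+1<u^c_i<2r_c+2.
  \end{equation}
  We choose these copies so that the $j'$-th coordinates of different ones lie in
  disjoint intervals. This is possible because finitely many non-empty open
  intervals have pairwise disjoint non-empty open subintervals.

  Next we translate each piece in the direction $e_j$, which does not affect the
  coordinates in $J$. We arrange that the $j$-th coordinates of different pieces
  lie in disjoint intervals, ordered as follows. Among the pieces of the first
  kind, the intervals go down as $r$ goes up. Among the pieces of the second
  kind, they go down as the $j'$-th coordinates go up. All intervals of the
  second kind lie above all intervals of the first kind. Points from different
  pieces of the same kind are now incomparable. By Lemma~\ref{lem:glue}, the
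  pieces of the first kind form a pattern of height $t$, those of the second kind
  form one of height $t'$, and together they form a pattern $Q$ of height $t+t'$.

  If $|J|\le n-2$, we take instead two distinct indices $j,j''\notin J$ and
  translate all pieces far apart in the direction $e_j-e_{j''}$. They become
  pairwise incomparable, and we obtain height $\max(t,t')$. In both cases the
  perturbations made in Lemma~\ref{lem:glue} are harmless, since below we only
  use inequalities between coordinates which are strict.

  Let $g$ be $J$-monotone on $Q$, and assume that $g$ is not $I$-monotone on any
  $P^r$. For every $r$ there is then a pair $(p,q)\in D$ with
  \begin{equation}\label{eq:wall}
    g(p^r)\nleq g(q^r).
  \end{equation}
  By the choice of $R$, one pair $(p,q)$ serves for $m$ values $r_1<\dots<r_m$.
  Let $\{u^1,\dots,u^m\}$ be the corresponding piece of the second kind. Take
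  $c<c'$ and put $r=r_{c'}$. By \eqref{eq:piece} we have $u^c_i<2r$ and
  $2r+1<u^{c'}_i$, and therefore
  \[
    p^r\le_Ju^{c'}\qquad\text{and}\qquad u^c\le_Jq^r.
  \]
  Now $g(u^{c'})\le g(u^c)$ would give
  $g(p^r)\le g(u^{c'})\le g(u^c)\le g(q^r)$, contrary to \eqref{eq:wall}. Hence
  $g$ reflects $i$ on this piece.
\end{proof}

\begin{proposition}\label{prop:simple}
  Let $1\le k<n$ and let $P$ be a pattern of height $t$. There is a pattern $P^*$
  of height $kt$ so that every map from $P^*$ into a chain which is $J$-monotone
  for some $J$ with $|J|\le k$ is simple on some copy of $P$ in $P^*$. If
  $k\le n-2$, then $P^*$ can be chosen of height $t$.
\end{proposition}
\begin{proof}
  A map from a pattern into a chain which reflects $i$ is $\{i\}$-monotone.
  Indeed, $x_i<y_i$ gives $g(y)\nleq g(x)$, that is, $g(x)<g(y)$; and $x_i=y_i$
  gives $x=y$.

  For $1\le|J|\le k$ we construct, by induction on $|J|$, a pattern $Q_J$ with
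  the required property for $J$-monotone maps. If $|J|=1$, take $Q_J=P$.
  Otherwise choose $i\in J$ and apply Lemma~\ref{lem:dichotomy} to the patterns
  $Q_{J\setminus\{i\}}$ and $P$, in this order. In case (1) of that lemma the
  induction hypothesis applies, and in case (2) the observation above does. The
  height of $Q_J$ is $|J|t$, or $t$ if $|J|\le n-2$. Let $P^*$ be the sum of all
  $Q_J$ with $|J|=k$.
\end{proof}

\begin{theorem}\label{thm:finite}
  Let $1\le k<n$ and $s\geq1$. There is a pattern $P_s\subseteq\R^n$ of height
  $k^{s-1}$ which is not separated by any $k$-ary superposition of size $s$. If
  $k\le n-2$, then $P_s$ can be chosen of height $1$.
\end{theorem}
\begin{proof}
  Put $P_1=B$ and $P_{r+1}=P_r^*$. Let $g_1,\dots,g_s$ be a $k$-ary circuit on
  $P_s$. We claim that, for $0\le r<s$, there is a copy of $P_{s-r}$ in $P_s$ on
  which $g_1,\dots,g_r$ are simple. For $r=0$ there is nothing to show. Given
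  such a copy, the map $g_{r+1}$ is controlled there by at most $k$ simple maps,
  since the projections are simple too. By Remark~\ref{rem:union} it is
  $J$-monotone for some $J$ with $|J|\le k$. If $r+1<s$,
  Proposition~\ref{prop:simple} provides a copy of $P_{s-r-1}$ inside the given
  one on which also $g_{r+1}$ is simple. This proves the claim.

  For $r=s-1$ we obtain a copy of $B$ on which $g_s$ is $J$-monotone with
  $|J|\le k<n$. By Example~\ref{ex:base}, $g_s$ does not separate this copy.
\end{proof}

\section{The finitary operations of $\POSCH^\op$}
\label{sec:operations}

We now combine the finite obstructions into a single function. In this section
$P_s$ denotes the pattern of Theorem~\ref{thm:finite} for $k=n-1$, with level
function $F_s$ and height $t_s$. A map which separates a copy of every $P_s$
cannot be an $(n-1)$-ary superposition of any size.

\begin{theorem}\label{thm:smooth}
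  For every $n\geq3$ there is a monotone map $f\colon[0,1]^n\to[0,1]$ of class
  $C^\infty$ which is not a superposition of monotone maps of fewer than $n$
  variables. Nor is $f$ a pointwise limit of such superpositions of bounded size.
\end{theorem}
\begin{proof}
  Passing to a copy, we may assume that $P_s$ lies in the open cube
  $U_s=\bigl(\frac1{s+1},\frac1s\bigr)^n$. Fix $s$. Choose $\eta>0$ so that
  $3\eta$ is smaller than the distance from $P_s$ to the boundary of $U_s$, and
  smaller than $|p_i-q_i|$ for all distinct $p,q\in P_s$ and all $i$. The
  function
  \[
    \R^n\longrightarrow\R,\quad
    x\longmapsto\max\bigl(\{0\}\cup\{F_s(p)\mid p\in P_s,\ p\le x+\eta\one\}\bigr)
  \]
  is monotone. Let $\varphi_s$ be its convolution with a smooth probability
  density supported in $(-\eta,\eta)^n$. Then $\varphi_s$ is smooth, monotone and
  non-negative. By the choice of $\eta$, it agrees with $F_s$ on $P_s$, vanishes
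  on $U_r$ for $r>s$, and is constant on $U_r$ for $r<s$.

  Choose $c_s>0$ so that $c_s\varphi_s$ and its partial derivatives of order at
  most $s$ are bounded by $2^{-s}$ on $[0,1]^n$. Then
  $f=\sum_{s\geq1}c_s\varphi_s$ is a smooth monotone map into $[0,1]$, and
  \[
    f(x)-f(y)=c_s\bigl(F_s(x)-F_s(y)\bigr)\qquad(x,y\in P_s).
  \]
  Hence $f$ separates every $P_s$. For a real-valued map, separating $P_s$
  amounts to finitely many strict inequalities. Therefore every map which is
  close enough to $f$ on $P_s$ separates $P_s$ as well. Both assertions now
  follow from Theorem~\ref{thm:finite}.
\end{proof}

Among continuous maps this behaviour is typical, even locally.

\begin{theorem}\label{thm:generic}
  Let $n\geq3$. All $f\in C([0,1]^n)$ outside a meagre set have the following
  property: on no non-empty open subset of $[0,1]^n$ is $f$ a superposition of
  monotone maps of fewer than $n$ variables.
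\end{theorem}
\begin{proof}
  For $s\geq1$ and an open cube $U\subseteq[0,1]^n$ with rational vertices, let
  $G(U,s)$ be the set of all $f$ which separate some copy of $P_s$ contained in
  $U$. This set is open, and it is enough to show that it is dense.

  Let $f\in C([0,1]^n)$ and $0<\delta<1$. Place a copy of $P_s$ in a subcube of
  $U$ on which $f$ varies by less than $\delta/t_s$. By
  Theorem~\ref{thm:nachbin}, the function $F_s/t_s$ on this copy extends to an
  operation $\varphi$. Then $(1-\delta)f+\delta\varphi$ separates the copy, and
  its distance from $f$ is at most $\delta$.
\end{proof}

\begin{corollary}\label{cor:theory}
  In the algebraic theory of $C\colon\POSCH^\op\to\SET$, the operations of arity
  less than $n$ do not generate those of arity $n$, for any $n\geq3$.
  Consequently, every generating set of operations of bounded finite arity and of
  infinitary operations must use the latter to express some finitary operations.
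\end{corollary}

In particular, the limit operation of \cite{HNN18} is needed already for smooth
maps of three variables, and it would still be needed if all binary operations
were added to the signature.

The modal operator of Vietoris coalgebras does not change this. Let $V$ be the
Vietoris functor on $\POSCH$, which sends a space to the space of its closed
upper sets, and let $\CoAlg(V)$ be its category of coalgebras (see
\cite[Section~4]{HNN18}). Consider the functor
$W\colon\CoAlg(V)^\op\to\SET$ sending $(X,\alpha)$ to $CX$. The $n$-ary
operations of its algebraic theory are the natural transformations $W^n\to W$.

\begin{corollary}
  In the algebraic theory of $W$, the operations of arity less than $n$ do not
  generate those of arity $n$, for any $n\geq3$.
\end{corollary}
\begin{proof}
  The maps $X\to VX$, $x\mapsto{\uparrow}x$ are natural in $X$, so they define a
  section of the forgetful functor $\CoAlg(V)\to\POSCH$. Restriction along this
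  section sends operations of $W$ to operations of $C$. It preserves arities,
  projections and composition, and it is surjective in each arity. Now apply
  Corollary~\ref{cor:theory}.
\end{proof}

\section{The size of superpositions}
\label{sec:size}

Composites of binary operations are dense among all finitary operations, by the
Stone--Weierstra\ss{} theorem used in \cite{HNN18}. In this section we measure
how large the approximating terms have to be. The upper bound follows the
digit-by-digit method of Hrube\v{s} and Pudl\'ak \cite{HP18}. We include a proof
in order to have the constant.

\begin{lemma}\label{lem:upper}
  Let $G\subseteq\R$ be finite and $b\geq1$. Every monotone map
  $F\colon G^n\to\{0,\dots,2^b-1\}$ is an $(n-1)$-ary superposition of size $2b$.
\end{lemma}
\begin{proof}
  Put $F^c=\lfloor F/2^{b-c}\rfloor$ for $0\le c\le b$, and order pairs of
  numbers lexicographically. Suppose that $c<b$ and that the map
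  $u(x)=(F^c(x),x_i)$ is available for some $i$. For $c=0$ we can use a
  projection in its place. We choose $j\neq i$ and obtain the map
  $x\mapsto(F^{c+1}(x),x_j)$ in two steps.

  Let $N_v(x)$ be the number of $z\in G$ for which $F^{c+1}$ is at least $2v+1$
  at the point obtained from $x$ by replacing $x_j$ with $z$. Each $N_v$ is
  $([n]\setminus\{j\})$-monotone. Therefore
  \[
    w(x)=\bigl(F^c(x),N_{F^c(x)}(x)\bigr)
  \]
  is controlled by $u$ and the $n-2$ coordinates different from $i$ and $j$.

  If $F^c(x)=v$, then $F^{c+1}(x)$ equals $2v+1$ when $x_j$ is among the $N_v(x)$
  largest elements of $G$, and equals $2v$ otherwise. Hence $F^{c+1}$ is
  controlled by $w$ and $x_j$, and so is $x\mapsto(F^{c+1}(x),x_j)$. In the last
  round we output $F^b=F$ instead of the pair.
\end{proof}

Let $\sigma_{n,k}(\varepsilon)$ be the least $s\geq1$ so that every operation of
arity $n$ has distance at most $\varepsilon$ from a composite of $s$ operations
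of arity at most $k$. If there is no such $s$, we put
$\sigma_{n,k}(\varepsilon)=\infty$.

\begin{theorem}\label{thm:approx}
  Let $n\geq3$ and $0<\varepsilon<\frac12$. Then
  \[
    \log_{n-1}\frac1\varepsilon\le\sigma_{n,n-1}(\varepsilon)
    \le2\Bigl\lceil\log_2\frac1\varepsilon\Bigr\rceil
    \qquad\text{and}\qquad
    \sigma_{n,k}(\varepsilon)=\infty\quad(1\le k\le n-2).
  \]
  The same holds if arbitrary monotone maps are admitted in the composites.
\end{theorem}
\begin{proof}
  Suppose that $k$-ary superpositions of size $s$ approximate every operation of
  arity $n$ within $\varepsilon$. Place the pattern of Theorem~\ref{thm:finite},
  with level function $F$ and height $t$, in $[0,1]^n$, and extend $F/t$ to an
  operation $f$. Every map at distance less than $\frac1{2t}$ from $f$ separates
  the pattern, so $t\geq\frac1{2\varepsilon}$. For $k\le n-2$ we have $t=1$,
  which is impossible. For $k=n-1$ we get
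  $(n-1)^s\geq2t\geq\frac1\varepsilon$.

  For the upper bound, let $f$ be an operation of arity $n$ and put
  $b=\lceil\log_2(1/\varepsilon)\rceil$. Choose a finite set $G\subseteq[0,1]$
  containing $0$ and $1$ so that $f$ varies by at most $2^{-b-1}$ on each cell of
  the grid $G^n$. On this grid define $F=\min(\lfloor2^bf\rfloor,2^b-1)$. By
  Lemmas~\ref{lem:upper} and~\ref{lem:realise}, some composite $g$ of $2b$
  operations of arity at most $n-1$ agrees with $2^{-b}(F+\frac12)$ on $G^n$.
  Thus $|f-g|\le2^{-b-1}$ on $G^n$. If $x^+$ is the top vertex of a cell
  containing $x$, then
  \[
    g(x)\le g(x^+)\le f(x^+)+2^{-b-1}\le f(x)+\varepsilon.
  \]
  The bottom vertex gives $g(x)\geq f(x)-\varepsilon$ in the same way.
\end{proof}

For monotone real circuits one is also interested in the size of the domain. Let
$\lambda(N)$ be the least $s$ so that every monotone map $[N]^3\to\R$ is a binary
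superposition of size $s$. Theorem~\ref{thm:finite} shows that $\lambda$ is
unbounded, but the patterns used there are very large. We obtain much smaller
ones if we allow a few points to be discarded at each step. For the rest of this
section, $n=3$.

\begin{lemma}\label{lem:average}
  Let $P$ be a pattern with $m$ points, $j\in[3]$ and $K\geq1$. There is a
  pattern $T_jP$, partitioned into $K(2m)^{K-1}$ copies of $P$, with the
  following property. For every $S\subseteq T_jP$ and every
  $([3]\setminus\{j\})$-monotone map $g$ from $S$ into a chain, one can delete at
  most $\frac2K|T_jP|$ points from $S$ so that, within each of these copies, $g$
  is simple on the remaining points of $S$.
\end{lemma}
\begin{proof}
  By symmetry let $j=3$, and put $b=2m$. For each $a$ with $0\le a<K$, tile the
  unit square by $b^{K-1}$ \emph{boxes} of width $b^{-a}$ and height
  $b^{-(K-1-a)}$. Divide each box into $b$ equal columns, and also into $b$ equal
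  rows. Over each box we place a copy of $P$: the point whose first two
  coordinates have ranks $u,v\in[m]$ goes over the interior of the intersection
  of column $2u$ and row $2v$. We give different copies disjoint intervals of
  third coordinates and apply Lemma~\ref{lem:glue}, with a perturbation which
  keeps all points over these interiors. This defines $T_jP$.

  Let $S$ and $g$ be given. As $S$ is finite, we may assume that $g$ takes values
  in $[0,1]$, and write $g(x)=h(x_1,x_2)$ with $h$ monotone on the unit square.
  Call a rectangle \emph{steep} if the value of $h$ at its upper left corner is
  at most the value at its lower right corner. Fix a box, and let $\kappa$ and
  $\rho$ be the proportions of steep rectangles among its columns and among its
  rows.

  Assume first that $\kappa>0$. The upper left corner of any row is $\le$ that of
  any column, and the lower right corner of any row is $\geq$ that of any column.
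  Hence all rows are steep, and $\rho=1$. Delete the point of first rank $u$
  whenever column $2u-1$ is not steep. Any two remaining points have a steep
  column between them, so $g$ is $\{1\}$-monotone on them. Assume now that
  $\kappa=0$. Delete the point of second rank $v$ whenever row $2v-1$ is steep.
  Any two remaining points have a row between them which is not steep, so $g$ is
  $\{2\}$-monotone on them. In both cases we delete at most $b(\rho-\kappa)$
  points.

  For $0\le a\le K$, let $\alpha_a$ be the proportion of steep rectangles in the
  tiling of the square by rectangles of width $b^{-a}$ and height $b^{-(K-a)}$.
  Over the boxes with index $a$, the average of $\rho$ is $\alpha_a$ and the
  average of $\kappa$ is $\alpha_{a+1}$. The total number of deleted points is
  therefore at most
  \[
    b^K\sum_{a=0}^{K-1}(\alpha_a-\alpha_{a+1})\le b^K=\frac2K|T_jP|.\qedhere
  \]
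\end{proof}

\begin{theorem}\label{thm:grid}
  There is a constant $c>0$ so that, for all large $N$,
  \[
    c\,\frac{\log\log N}{\log\log\log N}\le\lambda(N)\le2\lceil3\log_2N\rceil.
  \]
\end{theorem}
\begin{proof}
  A map on $[N]^3$ takes at most $N^3$ values, so the upper bound follows from
  Lemma~\ref{lem:upper}.

  Fix $s\geq1$ and put $K=8s$, $Q_1=B$ and $Q_{r+1}=T_1T_2T_3Q_r$. The pattern
  $Q_{r+1}$ is partitioned into copies of $Q_r$. For this partition, the
  conclusion of Lemma~\ref{lem:average} holds for each of the three indices $j$:
  apply that lemma to $Q_{r+1}$ itself if $j=1$, to each of its copies of
  $T_2T_3Q_r$ if $j=2$, and to each of its copies of $T_3Q_r$ if $j=3$.

  Let $g_1,\dots,g_s$ be a binary circuit on $Q_s$. We delete points in rounds
  $r=1,\dots,s-1$. Before round $r$, within each copy of $Q_{s-r+1}$ in the
  iterated partition, the maps $g_1,\dots,g_{r-1}$ are simple on the surviving
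  points. There $g_r$ is $J$-monotone for some $J$ with $|J|=2$. Deleting at most
  a fraction $2/K$ of each such copy makes $g_r$ simple on the survivors within
  each copy of $Q_{s-r}$. Altogether we delete less than a quarter of $Q_s$.
  Since $|B|=4$, some copy of $B$ in the partition survives entirely. On it $g_s$
  is $J$-monotone with $|J|=2$, so $g_s$ does not separate $Q_s$.

  For $m=|P|\geq4$ we have $|T_jP|=K2^{K-1}m^K\le m^{2K}$. Hence
  $|Q_s|\le4^{(16s)^{3s}}$. If $N$ is at least this number, then $[N]^3$ contains
  a copy of $Q_s$, whose level function extends to a monotone map on $[N]^3$.
  Thus $\lambda(N)>s$, and the lower bound follows.
\end{proof}

We do not know the exact order of growth of $\lambda$.

\section{Finite-dimensional cogenerators}
\label{sec:cogenerators}

The algebraic theory of a variety depends on the choice of a forgetful functor.
Every monadic functor $\POSCH^\op\to\SET$ has the form $\hom(-,E)$, where $E$
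corresponds to the free algebra on one generator and is therefore a regular
injective regular cogenerator of $\POSCH$. The regular monomorphisms of $\POSCH$
are the order embeddings (see \cite[Section~2]{HNN18}). So this means that
Theorem~\ref{thm:nachbin} holds with $E$ in place of $[0,1]$, and that every
object embeds into a power of $E$. The $n$-ary operations of the corresponding
theory are the morphisms $E^n\to E$.

For the Hilbert cube $E=[0,1]^\N$ there is an isomorphism $E\times E\to E$, and
together with the unary operations it generates all finitary ones. We close the
paper by showing that nothing of this kind happens in finite dimension. The first
step is a version of Proposition~\ref{prop:simple} for maps into arbitrary
partially ordered sets.

\begin{proposition}\label{prop:canonical}
  Let $n\geq3$. For every pattern $P\subseteq\R^n$ there is a pattern $Q$ with
  the following property. If a map $g$ from $Q$ into a partially ordered set is
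  $J$-monotone for some $J\neq[n]$, then there are $I\subseteq J$ and a copy of
  $P$ in $Q$ on which
  \[
    g(x)\le g(y)\iff x\le_Iy.
  \]
\end{proposition}
\begin{proof}
  For $H\subseteq J\subsetneq[n]$ we construct a pattern $Q(H,J)$ which has this
  property for all $J$-monotone maps reflecting every index in $H$. We use
  induction on $|J\setminus H|$. If $H=J$, take $P$. Otherwise choose
  $i\in J\setminus H$ and apply Lemma~\ref{lem:dichotomy} to the patterns
  $Q(H,J\setminus\{i\})$ and $Q(H\cup\{i\},J)$. In either case of that lemma the
  induction hypothesis applies. Let $Q$ be the sum of all $Q(\varnothing,J)$.
\end{proof}

\begin{theorem}\label{thm:general}
  Let $E$ be a partially ordered compact space. Assume that there is an embedding
  $\iota\colon[0,1]\to E$ in $\POSCH$, and that some finite partially ordered set
  does not order-embed into $E$. Then, for every $k\geq2$, there is a morphism
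  $E^{k+1}\to E$ which is not a composite of monotone maps $E^k\to E$, continuous
  or not.
\end{theorem}
\begin{proof}
  Let $d$ be the largest number so that every finite subset of $\R^d$
  order-embeds into $E$. The number $1$ has this property because of $\iota$, and
  a largest one exists because every finite partially ordered set embeds into
  some $\R^m$. Put $n=(k+1)d$. We call a map on a subset of $\R^n$
  \emph{$d$-simple} if it is $I$-monotone for some $I$ with $|I|\le d$.

  \emph{The patterns.} Choose a finite set $Z\subseteq\R^{d+1}$ which does not
  order-embed into $E$. We may assume that no two of its points share a
  coordinate. Indeed, for small $\eta>0$, the map
  $x\mapsto x+\eta(x_1+\dots+x_{d+1})\one$ keeps incomparable points of $Z$
  incomparable and makes every relation $x<y$ strict in all coordinates; after
  that, small perturbations do not change the order. Let $S$ be the sum of the
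  patterns
  \[
    \{(x_{\tau(1)},\dots,x_{\tau(n)})\mid x\in Z\}
    \qquad(\tau\colon[n]\to[d+1]),
  \]
  all with level function $0$. If $|I|>d$, then some $\tau$ maps $I$ onto
  $[d+1]$, so $(S,\le_I)$ does not order-embed into $E$.

  For a pattern $P$, let $P^\sharp$ be obtained by applying
  Proposition~\ref{prop:canonical} to the sum of $P$ and $S$. For a map into $E$,
  the set $I$ in that proposition has at most $d$ elements, by the choice of $S$.
  Hence every map $P^\sharp\to E$ which is $J$-monotone for some $J\neq[n]$ is
  $d$-simple on a copy of $P$. Put $P_1=B$ and $P_{s+1}=P_s^\sharp$.

  \emph{The obstruction.} A \emph{placement} of a finite set $P\subseteq\R^n$ is
  an order embedding $\theta\colon P\to E^{k+1}$ all of whose components are
  $d$-simple. Every finite $P$ has a placement: write $\R^n=(\R^d)^{k+1}$ and
  embed each of the $k+1$ projections of $P$ into $E$. Let $G_s$ be the set of
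  all $f\in C(E^{k+1})$ so that $f\circ\theta$ separates $P_s$ for some placement
  $\theta$ of $P_s$.

  We claim that, for $f\in G_s$, the morphism $\iota\circ f$ is not a composite of
  $s$ monotone maps $E^k\to E$. Otherwise, evaluating the subterms along $\theta$
  gives maps $g_1,\dots,g_s\colon P_s\to E$ with $g_s=\iota\circ f\circ\theta$.
  Each of them is controlled by at most $k$ maps, which are components of
  $\theta$ or earlier members of the sequence. A map controlled by $k$ maps which
  are $d$-simple is $J$-monotone with $|J|\le kd<n$. As in the proof of
  Theorem~\ref{thm:finite}, we thus find successively a copy of $P_{s-r}$ on
  which $g_1,\dots,g_r$ are $d$-simple, for $r=1,\dots,s-1$. On the final copy of
  $B$, the map $g_s$ is $J$-monotone with $J\neq[n]$. By Example~\ref{ex:base} it
  does not separate $P_s$. As $\iota$ is an order embedding, neither does
  $f\circ\theta$, a contradiction.

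  \emph{Density.} The set $G_s$ is open. To see that it is dense, let
  $f\in C(E^{k+1})$ and $0<\delta<1$, and let $F$ and $t$ be the level function
  and the height of $P_s$. Take $l>t/\delta$ translates of $P_s$ in the direction
  $\one$, each lying entirely below the next, and a placement $\theta$ of their
  union. Since $f\circ\theta$ is monotone with values in $[0,1]$, it varies by at
  most $1/l<\delta/t$ on one of the translates. By Theorem~\ref{thm:nachbin},
  there is $\varphi\in C(E^{k+1})$ with $\varphi\circ\theta=F/t$ on this
  translate. Then $(1-\delta)f+\delta\varphi$ belongs to $G_s$ and has distance
  at most $\delta$ from $f$.

  By Baire's theorem, some $f$ belongs to all $G_s$. The morphism $\iota\circ f$
  is as required.
\end{proof}

To apply this theorem to cogenerators we need two facts from dimension theory
(see \cite[Theorems~3.2.6 and~1.8.1]{Eng78}). A \df{partition} between two
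disjoint closed sets is a closed set whose complement is the union of two
disjoint open sets, one containing each of them. Firstly, in a normal space of
covering dimension at most $d$, any $d+1$ pairs of disjoint closed sets admit
partitions with empty intersection. Secondly, partitions between the $d+1$ pairs
of opposite faces of $[0,1]^{d+1}$ always have a common point. The second part of
the next lemma is an analogue of the relation between breadth and dimension in
topological semilattices \cite{Law70}.

\begin{lemma}\label{lem:dimension}
  Let $E$ be a regular injective regular cogenerator of $\POSCH$. Then $[0,1]$
  embeds into $E$. If $E$ has finite covering dimension $d$, then $\{0,1\}^{d+1}$
  does not order-embed into $E$.
\end{lemma}
\begin{proof}
  Since $[0,1]$ embeds into a power of $E$, there is a non-constant morphism
  $[0,1]\to E$. Its image is a compact, connected and separable chain with more
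  than one point. The order topology of this chain is Hausdorff and coarser than
  the given compact topology, so the two coincide. By Cantor's characterisation
  of the real interval, the image is isomorphic to $[0,1]$.

  Suppose that $\{0,1\}^{d+1}$ order-embeds into $E$, and extend the embedding to
  a morphism $\alpha\colon[0,1]^{d+1}\to E$. For each $i$ we have
  $\alpha(e_i)\nleq\alpha(\one-e_i)$, so the closed sets
  ${\uparrow}\alpha(e_i)$ and ${\downarrow}\alpha(\one-e_i)$ are disjoint. Choose
  partitions $L_i$ between them with empty intersection. The map $\alpha$ sends
  the face $x_i=1$ into the first set and the face $x_i=0$ into the second.
  Hence the sets $\alpha^{-1}(L_i)$ are partitions between opposite faces and
  have no common point, which is impossible.
\end{proof}

\begin{corollary}\label{cor:monadic}
  Let $\hom(-,E)\colon\POSCH^\op\to\SET$ be monadic, where $E$ has finite
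  covering dimension. Then, for every $k\geq2$, its algebraic theory contains an
  operation of arity $k+1$ which is not generated by the operations of arity at
  most $k$.
\end{corollary}
\begin{proof}
  Combine Lemma~\ref{lem:dimension} with Theorem~\ref{thm:general}.
\end{proof}

\end{document}
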